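\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ind{\mathbf{1}}
\def\cF{\mathcal{F}}

\title[Persistence in Brownian scenery: a short proof]
{A short proof of the persistence bounds for random processes in Brownian scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15; 60G18; 60K37}
\keywords{Persistence, random scenery, expected supremum, self-similarity}

\begin{document}

\begin{abstract}
Let $\Delta_t=\int_\RR L_t(x)\,dW(x)$, where $L$ is the local time of a
$\gamma$-self-similar process and $W$ is an independent Brownian motion.
Castell, Guillotin-Plantard and Watbled showed that the probability that $\Delta$
stays below $1$ until time $T$ is $T^{-\gamma/2}$ up to powers of $\ln T$.
We give a short and self-contained proof of their theorem. Both bounds come from
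one identity, which expresses how much the expected supremum grows when the time
horizon is extended by $s$. A small $s$ gives the lower bound and a large $s$
gives the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=\{Y(t);t\ge0\}$ be a real process with stationary increments and with local
time $\{L_t(x);x\in\RR,t\ge0\}$, so that
\[
\int_0^t f(Y(u))\,du=\int_\RR f(x)L_t(x)\,dx
\]
for all $t\ge0$ and all bounded measurable $f$. Given a two-sided standard Brownian
motion $W$ independent of $Y$, set
\[
\Delta_t=\int_\RR L_t(x)\,dW(x),\qquad V_t=\int_\RR L_t(x)^2\,dx .
\]
One calls $\Delta$ a \emph{random process in Brownian scenery}, and $V$ the
self-intersection local time of $Y$. Such processes go back to Kesten and Spitzer
\cite{KS} and Borodin \cite{Borodin}, and to the model of transport in a layered
medium of Matheron and de Marsily \cite{MdM}. This note concerns the
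\emph{persistence probability}
\[
\cF(T)=\PP\Big[\sup_{t\in[0,T]}\Delta_t\le1\Big].
\]
For Brownian $Y$, its decay exponent was predicted by Redner \cite{Red} and Majumdar
\cite{Maj}. The prediction was confirmed in \cite{CGPS}, which treats stable L\'evy
processes $Y$. Castell, Guillotin-Plantard and Watbled \cite{CGW} then replaced
independence of the increments by the following hypotheses, in which $C$ and $c$ are
positive constants.
\begin{description}
\item[(H1)] The local time has a version that is continuous in $(t,x)$.
\item[(H2)] For some $\gamma\in(0,2)$ and all $\lambda>0$, the process
$\lambda^{-\gamma}Y(\lambda\,\cdot)$ has the law of $Y$.
\item[(H3)] For all $T>0$, the process $Y(T-\cdot)-Y(T)$ has on $[0,T]$ the law of
$Y$ or that of $-Y$.
\item[(H4)] For some $\alpha>1$ and all $x\ge0$,
$\ \PP[V_1\ge x]\le C\exp(-cx^{\alpha})$.
\item[(H5)] For some $\beta>0$ and all $x>0$,
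$\ \PP[V_1\le x]\le C\exp(-cx^{-\beta})$.
\end{description}
We give a new proof of their theorem, in the following explicit form.

\begin{thm}\label{main}
Suppose that (H1)--(H5) are satisfied, and put
\[
a=\frac{1+1/\alpha}{2-\gamma},\qquad b=\frac{1}{\beta(2-\gamma)} .
\]
There are constants $c_1,c_2>0$ such that, for all sufficiently large $T$,
\[
c_1\,T^{-\gamma/2}(\ln T)^{-a}\le\cF(T)\le c_2\,T^{-\gamma/2}(\ln T)^{b}.
\]
In particular, if $r>\max(a,b)$, then
$T^{-\gamma/2}(\ln T)^{-r}\le\cF(T)\le T^{-\gamma/2}(\ln T)^{r}$ for large $T$.
\end{thm}

The last sentence is Theorem~1 of \cite{CGW}. The proof given there starts from
Molchan's asymptotics \cite{Molchan} for $\EE[(\int_0^Te^{\Delta_t}dt)^{-1}]$. It
refers to Aurzada \cite{Aurzada} for the lower bound. For the upper bound it combines
a random barrier, Slepian's lemma, a maximal inequality, and H\"older's inequality
with exponents depending on $T$.

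The earlier work closest to ours is that of Aurzada, Guillotin-Plantard and P\`ene
\cite{AGP}, whose applications include processes in Brownian scenery. They replace
the exponential functional by the expected maximum, and we take this idea from them.
Their method counts the records of a discrete-time process over a window comparable
to the whole horizon, and its lower bound requires control of all the increments in
that window. It yields estimates at integer times and at nonpositive levels, which
must then be transferred to continuous time and to the level $1$.

We use instead a single time step, of adjustable length $s$. Let $A$ and $B$ be the
suprema of $\Delta-\Delta_s$ over $[0,s]$ and over $[s,s+T]$. Then
$\cF(T)=\PP[B\le1]$, while $\EE[(A-B)^+]$ can be computed exactly and is of order
$sT^{-\gamma/2}$ for $s\le T$. The theorem follows by taking expectations in
\begin{equation}\label{sandwich}
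\ind_{\{\Delta_s\le-2,\ B\le1\}}\ \le\ (A-B)^+\ \le\ \ind_{\{B\le1\}}+A^p
\qquad(p\ge1).
\end{equation}
No exponential functional, count of records, transfer from discrete time or change
of level is needed. Beyond elementary facts on Gaussian variables, the only outside
result used is Kolmogorov's continuity criterion.

The formula for $\EE[(A-B)^+]$ is not new in itself. A discrete analogue underlies
\cite{AGP}, and for fractional Brownian motion it appears in Hashorva and Novikov
\cite[proof of Corollary~1.2]{HN}, where it serves to identify a constant once the
exponent is known. (For that Gaussian process, \cite{Moench} and \cite{HN} obtain
exact asymptotics by much longer arguments.) Our contribution is the direct passage
from this formula to both bounds, through \eqref{sandwich} and the choice of $s$.

Section~\ref{examples} lists the values of $a$ and $b$ in three cases.
Section~\ref{aux} proves the three basic properties of $\Delta$ that we need, and
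Section~\ref{proof} derives Theorem~\ref{main} from them.

\section{Examples}\label{examples}

Hypotheses (H1)--(H5) are verified in \cite[Section~2]{CGW} for the processes below,
with the indicated values of $\gamma$, $\alpha$ and $\beta$. The table is only an
illustration and plays no part in the proof.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc|cc}
Y&\gamma&\alpha&\beta&a&b\\ \hline
\text{strictly stable L\'evy process, }\delta\in(1,2]
&\frac1\delta&\delta&\frac{\delta}{2\delta-1}&\frac{\delta+1}{2\delta-1}&1\\
\text{fractional Brownian motion, }H\in(0,1)
&H&\frac1H&2&\frac{1+H}{2-H}&\frac1{4-2H}\\
\text{iterated Brownian motion}
&\frac14&\frac43&\frac43&1&\frac37
\end{array}
\]

\section{Auxiliary facts about $\Delta$}\label{aux}

The facts in this section are standard. Versions of them appear in \cite{CGPS,CGW},
and we prove them from scratch. The hypotheses of Theorem~\ref{main} are in force,
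$N$ denotes a standard normal variable, and
\[
h=1-\frac\gamma2\in(0,1),\qquad \nu=\frac12\Big(1+\frac1\alpha\Big).
\]
Given $Y$, the process $\Delta$ is centered Gaussian with covariance
\[
K_Y(t,u)=\int_\RR L_t(x)L_u(x)\,dx .
\]
Note that $\Delta_0=0$, and that $V_t=K_Y(t,t)>0$ for $t>0$ because
$\int_\RR L_t(x)\,dx=t$.

\begin{lem}\label{invariance}
The process $\Delta$ is $h$-self-similar and has stationary increments. Moreover,
$V_s$ has the law of $s^{2h}V_1$.
\end{lem}

\begin{proof}
The processes $Y'=\lambda^{-\gamma}Y(\lambda\,\cdot)$ and $Y''=Y(s+\cdot)-Y(s)$ have
the law of $Y$, so $K_{Y'}$ and $K_{Y''}$ have the law of $K_Y$. Their local times are
$\lambda^{\gamma-1}L_{\lambda t}(\lambda^\gamma x)$ and $(L_{s+t}-L_s)(x+Y(s))$. By a
change of variable in $x$, the kernels $K_{Y'}$ and $K_{Y''}$ are therefore the
conditional covariances of $\lambda^{-h}\Delta_{\lambda\,\cdot}$ and of
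$\Delta_{s+\cdot}-\Delta_s$. Hence both of these processes have the law of $\Delta$.
Finally, $\lambda^{-2h}V_\lambda=K_{Y'}(1,1)$ has the law of $V_1$.
\end{proof}

\begin{lem}\label{moments}
The process $\Delta$ has a continuous version, which we use from now on. There is a
constant $\kappa>0$ such that
\[
\Big\|\sup_{t\in[0,s]}|\Delta_t|\Big\|_p\le\kappa\,p^\nu s^h
\qquad\text{for all }s>0\text{ and }p\ge2/h .
\]
\end{lem}

\begin{proof}
Integrating the tail bound (H4) gives
$\EE[V_1^q]\le Cc^{-q/\alpha}\,\Gamma(1+q/\alpha)$, so $\|V_1\|_q=O(q^{1/\alpha})$ for
$q\ge1$. Since $\|N\|_p\le\sqrt p$, it follows that
\[
\|\Delta_1\|_p=\|N\|_p\,\|V_1\|_{p/2}^{1/2}=O(p^\nu)\qquad\text{for }p\ge2 .
\]
Let $p\ge2/h$. By Lemma~\ref{invariance},
$\EE|\Delta_t-\Delta_u|^p=|t-u|^{hp}\,\EE|\Delta_1|^p$. As $hp>1$, Kolmogorov's
criterion provides a continuous version.

Let $D_n=\max_{0\le k<2^n}|\Delta_{(k+1)2^{-n}}-\Delta_{k2^{-n}}|$. Bounding the
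maximum of the $p$-th powers by their sum, we get
\[
\|D_n\|_p\le2^{n/p}\,2^{-nh}\|\Delta_1\|_p\le2^{-nh/2}\|\Delta_1\|_p .
\]
The binary expansion of $t\in[0,1]$ and continuity show that
$|\Delta_t|\le\sum_{n\ge0}D_n$. Summing the geometric series proves the bound for
$s=1$, and self-similarity extends it to every $s$.
\end{proof}

The last lemma is a special case of Slepian's inequality \cite{Slepian} that has a
one-dimensional proof.

\begin{lem}\label{correlation}
Let $s,T>0$ and $B=\sup_{t\in[0,T]}(\Delta_{s+t}-\Delta_s)$. Almost surely,
\[
\PP[\Delta_s\le-2,\ B\le1\mid Y]\ \ge\ \PP[\Delta_s\le-2\mid Y]\;\PP[B\le1\mid Y].
\]
\end{lem}

\begin{proof}
We argue conditionally on $Y$. Gaussian regression on $\Delta_s$ gives
\[
\Delta_{s+t}-\Delta_s=\rho_t\Delta_s+R_t,\qquad
\rho_t=\frac1{V_s}\int_\RR L_s(x)\big(L_{s+t}(x)-L_s(x)\big)\,dx,
\]
with $R$ independent of $\Delta_s$. Since $L_{s+t}\ge L_s\ge0$, we have $\rho_t\ge0$.
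Given $\Delta_s=z$, the probability of $\{B\le1\}$ is the probability that
$\rho_tz+R_t\le1$ for all rational $t\in[0,T]$, and this is nonincreasing in $z$. Its
average given $\{\Delta_s\le-2\}$ is thus at least its overall average.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $M_t=\sup_{u\in[0,t]}\Delta_u$ and $m=\EE[M_1]$. The constant $m$ is finite by
Lemma~\ref{moments}, and positive because $M_1\ge\Delta_1^+$. For $0<s\le T$, let
\[
A=M_s-\Delta_s\ge0,\qquad B=\sup_{t\in[0,T]}(\Delta_{s+t}-\Delta_s)\ge0 .
\]
Cutting the path at time $s$, we find
\[
M_{s+T}=\Delta_s+\max(A,B)=\Delta_s+B+(A-B)^+ .
\]
By Lemma~\ref{invariance}, $B$ has the law of $M_T$ and $\EE[M_t]=mt^h$. Since
$\Delta_s$ is centered,
\[
\EE[(A-B)^+]=m\big((T+s)^h-T^h\big).
\]
As $h-1=-\gamma/2$ and $s\le T$, the mean value theorem gives
\begin{equation}\label{key}
mh\,s\,(2T)^{-\gamma/2}\le\EE[(A-B)^+]\le mh\,s\,T^{-\gamma/2}.
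\end{equation}

\subsection*{Lower bound}
For $p\ge1$ we have $(A-B)^+\le\ind_{\{B\le1\}}+A^p$. Indeed, if $A>1$, the left side
is at most $A\le A^p$. If $A\le1$, it is at most $1$, and it vanishes when $B>1$.

Since $A\le2\sup_{t\in[0,s]}|\Delta_t|$, we deduce from \eqref{key} and
Lemma~\ref{moments} that, for $p\ge2/h$,
\[
mh\,s\,(2T)^{-\gamma/2}\le\cF(T)+(2\kappa p^\nu s^h)^p .
\]
For large $T$ we may take $p=\ln T$ and $s=(2e\kappa p^\nu)^{-1/h}$. The last term
then equals $e^{-p}=1/T$. Since $\nu/h=a$,
\[
\cF(T)\ge mh\,(2e\kappa)^{-1/h}\,(\ln T)^{-a}\,(2T)^{-\gamma/2}-\frac1T .
\]
The term $1/T$ is negligible because $\gamma<2$, and the lower bound follows.

\subsection*{Upper bound}
If $\Delta_s\le-2$ and $B\le1$, then $A\ge-\Delta_s\ge2$, so $(A-B)^+\ge1$. Also, on
the event $\{V_s>1\}$ we have $\PP[\Delta_s\le-2\mid Y]\ge\eta$, where
$\eta=\PP[N\le-2]>0$. Hence \eqref{key} and Lemma~\ref{correlation} give
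\begin{align*}
mh\,s\,T^{-\gamma/2}\ \ge\ \PP[\Delta_s\le-2,\ B\le1]
&\ \ge\ \eta\,\PP[V_s>1,\ B\le1]\\
&\ \ge\ \eta\,\big(\cF(T)-\PP[V_s\le1]\big).
\end{align*}
By Lemma~\ref{invariance} and (H5),
\[
\PP[V_s\le1]=\PP[V_1\le s^{-2h}]\le C\exp(-cs^{2h\beta}).
\]
For large $T$ we may take $s=(c^{-1}\ln T)^b$. Since $2h\beta b=1$, the last bound
then equals $C/T$, and
\[
\cF(T)\le\frac{mh}{\eta\,c^{\,b}}\,(\ln T)^b\,T^{-\gamma/2}+\frac CT .
\]
The second term is again negligible, and Theorem~\ref{main} is proved. \qed

\subsection*{Remarks}
(1) The proof works for every $\alpha>0$ in (H4), and it does not use (H3).
Conversely, (H3) can replace the standing assumption that $Y$ has stationary
increments. Reversing time at $s+T$ and then at $T$ shows that $Y(s+\cdot)-Y(s)$ has
on $[0,T]$ the law of $Y$ or of $-Y$. This suffices for Lemma~\ref{invariance},
because $K_{-Y}=K_Y$.

(2) If $Y$ has independent increments, the two factors on the right in
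Lemma~\ref{correlation} are independent, since they are functions of $Y|_{[0,s]}$ and
of $Y(s+\cdot)-Y(s)$ respectively. Taking $s=1$ then gives
$\cF(T)\le mh\,T^{-\gamma/2}/\PP[\Delta_1\le-2]$ for $T\ge1$, with no logarithm.

\end{document}
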